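\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bqo}{\mathsf{BQO}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pca}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\ptr}{\Pi^1_1\text{-}\mathsf{TR}_0}
\newcommand{\sid}{\Sigma^1_1\text{-}\mathsf{ID}_0}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\three}{\mathbf 3}
\newcommand{\N}{\mathbb N}
\newcommand{\cube}[1]{[#1]^\omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\fB}{\mathfrak B}
\newcommand{\HJ}{\operatorname{HJ}}
\newcommand{\Col}{\operatorname{Col}}
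\newcommand{\cat}{{}^\frown}

\title[The three element order beyond the Borel hierarchy]{The better quasi order with three elements\\ beyond the Borel hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete order $\three$ is a better quasi order with respect to a class~$\Gamma$ if every colouring $F:\cube\N\to\three$ in $\Gamma$ agrees on some pair $X$ and $X\setminus\{\min X\}$. We show that this implies the full Ramsey theorem for $\Gamma$ when $\Gamma$ consists of the maps computable from $\xi$ iterations of the hyperjump, for any well order $\xi\neq1$. For $\xi=1$ the implication fails. For finite $\xi\geq2$, the statement about $\three$ is equivalent to $\Sigma^0_2$-determinacy. The implication also holds for $\Delta^1_2$-maps, where the statement becomes independent of $\zfc$. For arbitrary maps, it is unprovable in $\zf+\mathsf{DC}$ if an inaccessible cardinal is consistent.
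\end{abstract}

\keywords{Better quasi order, reverse mathematics, Ramsey property, hyperjump, determinacy}

\maketitle

\section{Introduction}

Let $\cube C$ be the collection of infinite subsets of $C$, and let $X^-$ be $X\subseteq\N$ without its minimum. A map $F$ from $\cube\N$ to a quasi order $Q$ is bad if $F(X)\leq_QF(X^-)$ fails for all $X$. For a class $\Gamma$ of maps, we say that $Q$ is $\Gamma$-$\bqo$ if no map in $\Gamma$ is a bad map into $Q$. The continuous maps yield the better quasi orders ($\bqo$s) of C.~Nash-Williams~\cite{nw}. Applications often call for larger classes. S.~Simpson~\cite{simpson85} works with Borel maps, A.~Montalb\'an~\cite{montalban} with $\Delta^0_2$-maps, and A.~Louveau and J.~Saint-Raymond~\cite{lsr} go beyond the Borel hierarchy.

Consider the discrete order $\three$ on $\{0,1,2\}$. The usual proof that $\three$ is $\Gamma$-$\bqo$ invokes the \emph{Ramsey theorem for $\Gamma$}, by which we mean that each $F:\cube\N\to\three$ in $\Gamma$ is constant on $\cube C$ for some infinite $C$. This provides continuum many sets of one colour, where only two are needed. It is natural to ask whether the full strength of the Ramsey theorem is required.

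A.~Freund~\cite{freund} gave the first lower bounds, in the setting of reverse mathematics~\cite{simpson09}. Over $\rca$, he derived $\aca^+$ from $\three$ being $\bqo$ and $\atr$ from $\three$ being $\Delta^0_2$-$\bqo$ (see~\cite{fmps} for other finite orders). A.~Chopra~\cite{chopra} has since shown that the second statement is unprovable in $\atr$, and upper bounds for it are studied in~\cite{freund-I,fkm}. Still, this statement is weaker than the corresponding Ramsey theorem. It is a true $\Pi^1_2$-sentence, so it cannot imply $\pca$, whereas the $\Delta^0_2$-Ramsey theorem does~\cite[Theorem~VI.6.4]{simpson09}. The same gap exists at all higher Borel levels.

We show that the gap closes beyond the Borel hierarchy. For a well order $\xi$, let $\cC_\xi$ be the class of maps that are computable from the $\xi$-th hyperjump of the argument joined with a parameter. These classes stratify the Souslin measurable maps, and $\cC_0$ consists of the continuous ones. Our main result is that
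\[
\three\text{ is $\cC_\xi$-$\bqo$}\quad\Leftrightarrow\quad\text{the Ramsey theorem holds for $\cC_\xi$}
\]
for every well order $\xi\neq1$, over a base theory that provides the hyperjumps. The substantial case is $\xi\geq2$ (Theorem~\ref{thm:main}). The case $\xi=0$ is a quick by-product of our first lemmas, and it contains both bounds from~\cite{freund} (Proposition~\ref{prop:zero}). For each finite $\xi\geq2$, both sides are equivalent to $\Sigma^0_2$-determinacy (Corollary~\ref{cor:det}).

The restriction to $\xi\neq1$ is necessary, as the equivalence for $\cC_1$ fails in a $\beta$-model (Theorem~\ref{thm:one}). We show that $\three$ being $\cC_1$-$\bqo$ implies $\Pi^1_1$-transfinite recursion, but we do not determine its exact strength.

In set theory, we prove the analogous equivalence for $\Delta^1_2$-maps (Theorem~\ref{thm:delta}). It follows that $\zfc$ does not decide whether $\three$ is $\Delta^1_2$-$\bqo$. One might hope for an equivalence without any definability condition. We show that $\zf+\mathsf{DC}$ does not prove it, provided that an inaccessible cardinal is consistent (Theorem~\ref{thm:all}).

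Let us describe the main argument. If $\three$ is $\Gamma$-$\bqo$, then countably many colourings can be made to stabilise, at a prescribed speed, along the tails of a single set $X$. We try to make the sparse subsets of $X$ homogeneous for each member of a well ordered sequence of Borel sets. If this fails, there is a first member for which it fails, and this member is the same for all tails of $X$. One hyperjump suffices to find it. We can thus arrange in advance that the questions about this very member stabilise along $X$, and then it cannot be a point of failure. To reach non-Borel maps, we let the length of the sequence depend on $X$.

Several ingredients have known sources. The three-colouring in Lemma~\ref{lem:tails} is of a kind familiar from work of A.~Kechris, S.~Solecki and S.~Todor\v cevi\'c~\cite{kst}. Lemma~\ref{lem:union} adapts the combinatorial forcing of F.~Galvin and K.~Prikry~\cite{gp}. The link between the analytic Ramsey theorem of J.~Silver~\cite{silver} and $\Sigma^1_1$-inductive definitions goes back to R.~Solovay~\cite{solovay78} and K.~Tanaka~\cite{tanaka89}. Our last proof uses balanced conditions in the style of P.~Larson and J.~Zapletal~\cite{lz}.

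\section{From better quasi orders to convergence along tails}\label{sect:tails}

In this section, we define the classes $\cC_\xi$ and isolate the only consequence of $\three$ being $\bqo$ that we will use.

The increasing enumeration of $X\in\cube\N$ is written $x_0,x_1,\ldots$, and similarly for other letters. We put $X[n]=\{x_i\,|\,i<n\}$ and call $X^{-n}=X\setminus X[n]$ a \emph{tail} of $X$. Initial segments and proper initial segments are denoted by $\sqsubseteq$ and $\sqsubset$. A \emph{cube} is a set $\cube C$ with $C$ infinite. For a well order $\xi$ and $H\subseteq\xi\times\N$, we write $H_\eta$ for the column at $\eta$ and $H_{<\eta}$ for the set of pairs in $H$ with first entry below $\eta$. We agree that a computation with $u$ steps queries only numbers below $u$.

\begin{definition}[$\aca$]
For $Y\subseteq\N$, let $T^Y\subseteq\N^{<\omega}$ be the tree that consists of $\langle\rangle$ and all $\langle e\rangle\cat\tau$ such that the $e$-th machine with oracles $Y$ and $\tau$ does not halt within $|\tau|$ steps. The hyperjump of $Y$ is
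\[
\HJ(Y)=\{\nu\in\N^{<\omega}\,|\,\text{no infinite path of $T^Y$ extends $\nu$}\}.
\]
We write $\HJ^\xi(Y)$ for the set $H$ with $H_\eta=\HJ(Y\oplus H_{<\eta})$ for all $\eta\in\xi$. The class $\cC_\xi$ consists of the total maps from $\cube\N$ to $\N$ or $\N^\N$ that have the form
\[
X\mapsto\Phi\big(X\oplus Z\oplus\HJ^\xi(X\oplus Z)\big)
\]
for a Turing functional $\Phi$ and a set $Z$ that computes $\xi$.
\end{definition}

Whenever we discuss $\cC_\xi$, we assume that $\HJ^\xi(Y)$ exists for all $Y$. This is trivial for $\xi=0$. It holds in $\pca$ for each fixed finite $\xi$ and in $\ptr$ for all $\xi$.

The set $\HJ(Y)$ is uniformly $\Pi^1_1$-complete relative to $Y$. By effective transfinite recursion, this yields the following standard fact.
\begin{enumerate}[label=(U)]
\item If $Y$ computes $Y'$ and $\xi$, then $Y\oplus\HJ^\xi(Y)_{\leq\eta}$ computes $\HJ^\xi(Y')_{\leq\eta}$, uniformly in $\eta$ and in indices for the given reductions.
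\end{enumerate}
Call a class $\Gamma$ \emph{shift closed} if it contains each total map $X\mapsto\Phi(X,(G(X^{-n}))_{n\in\N})$ with $G\in\Gamma$ and $\Phi$ a Turing functional. By~(U), the class $\cC_\xi$ is shift closed. The next two lemmas are proved in $\aca$ for $\Gamma=\cC_\xi$. The same proofs work in $\zf$ for any shift closed class.

\begin{lemma}[$\aca$]\label{lem:tails}
Assume that $\three$ is $\Gamma$-$\bqo$. For each $G:\cube\N\to k$ in $\Gamma$ with $k\in\N$, there is an $X$ such that $G$ is constant on the tails of $X$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $X$, the bounded sequence of numbers $a_n=G(X^{-n})$ is not eventually constant. So both $a_n\geq a_{n+1}$ and $a_n<a_{n+1}$ occur infinitely often. Let $n(X)$ be the least $n$ with $a_n\geq a_{n+1}<a_{n+2}$. If $n(X)>0$, then $n(X^-)=n(X)-1$. If $n(X)=0$, then $a_1<a_2$ and hence $n(X^-)>0$. Put $F(X)=2$ when $n(X)=0$, and let $F(X)\in\{0,1\}$ be the parity of $n(X)$ otherwise. Then $F$ is a bad map in $\Gamma$.
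\end{proof}

\begin{lemma}[$\aca$]\label{lem:converge}
Assume that $\three$ is $\Gamma$-$\bqo$. For each $G:\cube\N\to k^{\N\times\N}$ in $\Gamma$, there is an $X$ such that $G(X^{-n})(i,j)$ has the same value for all $n\geq\max(i,j)$, for any $i,j\in\N$.
\end{lemma}
\begin{proof}
List $\N\times\N$ as $\pi_0,\pi_1,\ldots$ so that the first $n^2$ entries are the pairs with maximum below $n$. Let $d(X)$ be the least $l<x_0$ with $G(X)(\pi_l)\neq G(X^-)(\pi_l)$, or $x_0$ if there is none. We colour $X$ by the value $G(X)(\pi_{d(X)})$ together with the truth values of
\[
d(X)<d(X^-)\qquad\text{and}\qquad\big\lfloor\sqrt{d(X)}\big\rfloor<\big\lfloor\sqrt{d(X^-)}\big\rfloor.
\]
The previous lemma yields an $X$ whose tails have a single colour.

Suppose that the first inequality fails on these tails. Then $d(X^{-n})$ has a constant value $l<x_n$ for large $n$. For such $n$ we get $G(X^{-n})(\pi_l)\neq G(X^{-(n+1)})(\pi_l)$, so two tails have different colours. Hence the first inequality holds, and $d(X^{-n})$ tends to infinity. The second inequality is then true for some tail and thus for all of them. This gives $d(X^{-(n+1)})\geq(n+1)^2$, so that $X^-$ is as required.
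\end{proof}

This already settles the case $\xi=0$.

\begin{proposition}[$\rca$]\label{prop:zero}
The order $\three$ is $\bqo$ if and only if the clopen Ramsey theorem holds, that is, if and only if we have $\atr$.
\end{proposition}
\begin{proof}
The clopen Ramsey theorem is equivalent to $\atr$ by~\cite[Theorem~V.9.7]{simpson09}, and it implies that $\three$ is $\bqo$. Now assume the latter. We get $\aca$ by~\cite[Corollary~2.11]{freund}. The definitions of $\bqo$ via barriers and blocks then agree~\cite{cms}, so $\three$ is $\cC_0$-$\bqo$. By~\cite[Theorem~VIII.3.15]{simpson09}, it suffices to construct the Turing jump hierarchy over a set $Z$ along a well order $\alpha$.

Define $K(X)\subseteq\alpha\times\N$ by declaring that $(\gamma,e)\in K(X)$ holds if there is a $u\leq x_0$ with the following properties:
\begin{itemize}
\item the sets $K(X)_{<\gamma}$ and $K(X^-)_{<\gamma}$ agree below $u$,
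\item the $e$-th machine with oracle $Z\oplus K(X)_{<\gamma}$ halts on $e$ within $u$ steps.
\end{itemize}
The recursion theorem turns this into a program. Each call makes finitely many calls with smaller $\gamma$, so the program terminates by K\H{o}nig's lemma. Thus $K$ lies in $\cC_0$. Lemma~\ref{lem:converge} yields an $X$ such that the sets $K^n=K(X^{-n})$ converge pointwise to a set $K^\infty$.

We claim that $K^\infty_\gamma$ is the jump of $Z\oplus K^\infty_{<\gamma}$. If $e$ lies in this jump, the halting time witnesses $(\gamma,e)\in K^n$ for large $n$. Conversely, assume $(\gamma,e)\in K^n$ for all $n\geq m$. Let $u_n$ be the halting time with oracle $Z\oplus K^n_{<\gamma}$. Since $K^n_{<\gamma}$ and $K^{n+1}_{<\gamma}$ agree below $u_n$, we have $u_{n+1}=u_n$. So $K^m_{<\gamma}$ and $K^\infty_{<\gamma}$ agree below $u_m$, and $e$ lies in the jump.
\end{proof}

\section{From tails to homogeneous sets}\label{sect:main}

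We now prove the main result. Finite sets $t\subseteq\N$ are coded by $\#t=\sum_{n\in t}2^n$. Note that $\#t$ exceeds all elements of $t$ and is monotone under inclusion.

\begin{definition}[$\aca$]
Let $S(t,X)$ consist of the infinite sets $Y\sqsupset t$ such that we have $y_m=x_{n_m}$ for $m\geq|t|$, where the numbers $n_m-\#Y[m]$ are non-negative and tend to infinity. Let $S_0(t,X)$ be defined in the same way with the numbers $n_m+\#t-\#Y[m]$, so that
\[
S(t,X)=S_0(t,X^{-\#t}).
\]
Write $Y(t,X)$ for the element of $S(t,X)$ with $n_m=\#Y[m]+m$.

We say that $X$ \emph{decides} $B\subseteq\cube\N$ if each $S(t,X)$ is contained in $B$ or disjoint from $B$. It \emph{eventually decides} $B$ if some tail of $X$ decides $B$.
\end{definition}

We record four properties:
\begin{enumerate}[label=(S\arabic*)]
\item $S(t,X^-)\subseteq S(t,X)$,
\item $S(t,X)=\bigcup_{n\geq\#t}S(t\cup\{x_n\},X)$,
\item for $Y\in S(t,X)$ and $n\in\N$, we have $Y\in S(Y[m],X^{-n})$ for all large $m$,
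\item for $C=Y(\emptyset,X)$ and $Y\in\cube C$, we have $Y\in S(Y[m],X^{-m})$ for all $m$.
\end{enumerate}
The first three are immediate. For~(S4), note that $y_m=c_j$ entails $j\geq m$ and $Y[m]\subseteq C[j]$, so that $n_m-\#Y[m]\geq m$. By~(S1), all tails of $X$ eventually decide the same sets. By~(S4), the set $S(\emptyset,X)$ contains a cube. So $B$ contains or avoids a cube as soon as it is eventually decided by some $X$.

For $B\subseteq\cube\N$, let $g_B(X,t)$ be the pair of truth values of the statements
\[
S_0(t,X)\subseteq B\qquad\text{and}\qquad S(t\cup\{x_0\},X)\subseteq B.
\]
In the next lemma, the sets are Borel and the union is countable. The same proof works in $\zf$ for arbitrary sets and unions.

\begin{lemma}[$\pca$]\label{lem:union}
Let $B$ be a union of sets that are eventually decided by~$X$. Assume that $g_B(X^{-n},t)$ has the same value for all $n\geq\#t$, for each $t$. Then $X$ decides $B$.
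\end{lemma}
\begin{proof}
Put $P=\{t\,|\,S(t,X)\subseteq B\}$. For every $n$, the assumption on the first component of $g_B$ gives
\[
t\in P\quad\Leftrightarrow\quad S(t,X^{-n})\subseteq B.
\]
The assumption on the second component now says that $t\cup\{x_n\}\in P$ has the same truth value for all $n\geq\#t$. By~(S2), this is also the truth value of $t\in P$.

Consider $t\notin P$ and $Y\in S(t,X)$. We must show $Y\notin B$. By induction, we have $Y[m]\notin P$ for all $m\geq|t|$. If $Y$ lies in $B$, it lies in a set $B'\subseteq B$ that is decided by some $X^{-n}$. Use~(S3) to pick $m\geq|t|$ with $Y\in S(Y[m],X^{-n})$. We get $S(Y[m],X^{-n})\subseteq B'\subseteq B$ and hence $Y[m]\in P$, a contradiction.
\end{proof}

\begin{definition}[$\atr$]
A \emph{Borel sequence} is a family $\fB=(B_a)_{a\in\Lambda}$ indexed by a well order. It is given by a code that specifies each $B_a\subseteq\cube\N$ as a set $\{Y\,|\,n\in Y\}$, as the complement of an earlier member, or as the union of some collection of earlier members. Two Borel sequences are \emph{isomorphic} if there is an isomorphism of their index orders that respects the codes. If some member of $\fB$ is not eventually decided by $X$, the first such member is called \emph{critical} for $X$.
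\end{definition}

The set $\{Y\,|\,n\in Y\}$ is decided by $X^{-(n+1)}$, and a set is decided exactly when its complement is. Hence a critical set is always a union of sets that are eventually decided.

Membership in $B_a$ is uniformly $\Delta^1_1$ in the code, which we also denote by $\fB$. By $\Sigma^1_1$-choice, which is available in $\atr$, the statement that $X$ eventually decides $B_a$ is thus $\Pi^1_1$. So are the statements that this holds for all indices, or for all indices below a given one. Therefore $\HJ(X\oplus\fB)$ uniformly decides whether there is a critical set $B$. If there is, it finds the index of $B$ and computes $t\mapsto g_B(X,t)$.

\begin{proposition}[$\pca$]\label{prop:critical}
Assume that $\three$ is $\cC_\xi$-$\bqo$. Consider Borel sequences $\fB_j(X)$ for $j\in\N$ and $X\in\cube\N$ such that
\begin{enumerate}[label=(\alph*)]
\item the map $X\mapsto(\HJ(X\oplus\fB_j(X)))_{j\in\N}$ lies in $\cC_\xi$,
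\item for each $j$ and $X$, the sequences $\fB_j(X^{-n})$ are isomorphic for all large $n$.
\end{enumerate}
Then there is an $X$ that eventually decides all members of $\fB_j(X^{-n})$, for each $j$ and all $n$ that are large enough in terms of $j$.
\end{proposition}
\begin{proof}
If $\fB_j(X)$ has a member $B$ that is critical for $X$, put $G(X)(\#t,j)=g_B(X,t)$. Otherwise, use a fixed default value. By~(a) and the preceding discussion, $G$ lies in $\cC_\xi$. Take $X$ as in Lemma~\ref{lem:converge}.

Given $j$, pick $m\geq j$ such that the sequences $\fB_j(X^{-n})$ with $n\geq m$ are isomorphic. Suppose that they have a member that $X$ does not eventually decide. The first such member $B$ is then the critical set of $\fB_j(X^{-n})$ for $X^{-n}$, for every $n\geq m$. By the choice of $X$, the value $g_B(X^{-(m+n)},t)$ is the same for all $n\geq\#t$. So $X^{-m}$ decides $B$ by Lemma~\ref{lem:union}, which is a contradiction.
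\end{proof}

\begin{corollary}[$\pca$]\label{cor:ptr}
If $\three$ is $\cC_1$-$\bqo$, then $\ptr$ holds.
\end{corollary}
\begin{proof}
Any coded Borel set is a member of a Borel sequence, obtained from the Kleene-Brouwer order on its code. Apply the proposition with all $\fB_j(X)$ equal to this sequence. It follows that every Borel set contains or avoids a cube. This implies $\ptr$, by Tanaka~\cite{tanaka89}.
\end{proof}

A map is \emph{continuous on $\cube C$} if there is a set $P$ such that its value at $Y\in\cube C$ is uniformly computable from $Y\oplus P$. The following will take care of a final hyperjump.

\begin{lemma}[$\pca$]\label{lem:iterate}
Assume that $Y\mapsto\HJ(Y\oplus Z)$ is continuous on some cube, for every $Z$. If $G$ is continuous on $\cube C$, then $Y\mapsto\HJ(G(Y))$ is continuous on $\cube{C'}$ for some infinite $C'\subseteq C$.
\end{lemma}
\begin{proof}
Write $C\circ W=\{c_n\,|\,n\in W\}$. For suitable $Z$, the set $G(C\circ W)$ is uniformly computable from $W\oplus Z$. So $\HJ(G(C\circ W))$ is uniformly computable from $\HJ(W\oplus Z)$. If the latter is continuous on $\cube D$, we can take $C'=C\circ D$.
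\end{proof}

In view of Corollary~\ref{cor:ptr}, the base theory of our main theorem is itself a consequence of statement~(i) over $\pca$.

\begin{theorem}[$\ptr$]\label{thm:main}
For any well order $\xi$ with at least two elements, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the order $\three$ is $\cC_\xi$-$\bqo$,
\item every map in $\cC_\xi$ is continuous on some cube,
\item the Ramsey theorem holds for $\cC_\xi$,
\item every countable $\bqo$ is $\cC_\xi$-$\bqo$.
\end{enumerate}
\end{theorem}
\begin{proof}
From~(ii) we get~(iii) by the clopen Ramsey theorem and~(iv) by the definition of $\bqo$. Each of~(iii) and~(iv) implies~(i), as $\three$ is $\bqo$. So assume~(i). Fix a set $Z$ that computes $\xi$, and put $H(Y)=\HJ^\xi(Y\oplus Z)$. We show that $H$ is continuous on a cube.

\emph{Step 1: Borel approximations.} For a well order $\beta$ and $Y\in\cube\N$, use recursion along the lexicographic order on $\xi\times\beta$ to define
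\begin{align*}
H^\beta_{\zeta,\gamma}(Y)&=\big\{\nu\,\big|\,\nu\notin T^\beta_\zeta(Y)\text{ or }\forall n\,\exists\delta<\gamma.\ \nu\cat n\in H^\beta_{\zeta,\delta}(Y)\big\},\\
H^\beta_\zeta(Y)&=\textstyle\bigcup_{\gamma\in\beta}H^\beta_{\zeta,\gamma}(Y).
\end{align*}
Here $T^\beta_\zeta(Y)$ is the tree $T^{Y'}$ for $Y'=(Y\oplus Z)\oplus H^\beta_{<\zeta}(Y)$. Let $T_\zeta(Y)$ be the analogous tree with $H$ in place of $H^\beta$. For $\eta\in\xi$, let $E_\eta(\beta)$ be the set of $Y$ with the following property: for all $\zeta\leq\eta$, each $\nu\notin H^\beta_\zeta(Y)$ lies in $T^\beta_\zeta(Y)$ and has a child $\nu\cat n\notin H^\beta_\zeta(Y)$.

Induction on $\gamma$ shows that no element of $H^\beta_{\zeta,\gamma}(Y)$ lies on a path of $T^\beta_\zeta(Y)$. If $Y\in E_\eta(\beta)$ and $\zeta\leq\eta$, then each $\nu\notin H^\beta_\zeta(Y)$ does lie on such a path. Induction on $\zeta$ thus gives
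\begin{equation}\label{eq:correct}
Y\in E_\eta(\beta)\quad\Rightarrow\quad H^\beta_\zeta(Y)=H_\zeta(Y)\text{ for all }\zeta\leq\eta.
\end{equation}

For $\zeta\leq\eta$ and $\nu\in H_\zeta(Y)$, the Kleene-Brouwer order on $\{\mu\in T_\zeta(Y)\,|\,\nu\sqsubseteq\mu\}$ is a well order. Let $b_\eta(Y)$ consist of a least element followed by the sum of these orders, arranged by the codes of the pairs $(\zeta,\nu)$. We have
\begin{equation}\label{eq:enough}
b_\eta(Y)\text{ embeds into }\beta\quad\Rightarrow\quad Y\in E_\eta(\beta).
\end{equation}
Indeed, let $f$ be an embedding, and assume inductively that $T^\beta_\zeta(Y)=T_\zeta(Y)$. Sequences outside this tree enter $H^\beta_\zeta(Y)$ at the first stage. Induction along the summand for $(\zeta,\nu)$ shows that each of its elements $\mu$ lies in $H^\beta_{\zeta,f(\mu)}(Y)$. Hence $H^\beta_\zeta(Y)=H_\zeta(Y)$, and this set has the property required in $E_\eta(\beta)$.

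Next, we form a Borel sequence $\fB_\eta[\beta]$ whose members include $E_\eta(\beta)$ and all sets $\{Y\,|\,\nu\in H^\beta_\eta(Y)\}$. It begins with the sets $\{Y\,|\,n\in Y\}$. It continues with one block for each pair $(\zeta,\gamma)$ with $\zeta\leq\eta$ and $\gamma\in\beta+1$, in lexicographic order. This block produces the sets $\{Y\,|\,\nu\in H^\beta_{\zeta,\gamma}(Y)\}$, or the sets $\{Y\,|\,\nu\in H^\beta_\zeta(Y)\}$ when $\gamma$ is the top element. A final block produces $E_\eta(\beta)$. Each block has a fixed finite number of layers of order type $\omega$, which list the instances of the subformulas of the defining condition. Quantifiers are expressed by unions and complements, and $\nu\in T^\beta_\zeta(Y)$ is written as a finite Boolean combination of earlier members in disjunctive normal form.

The code of $\fB_\eta[\beta]$ is uniformly computable from $Z\oplus\beta$. Elements of $\beta$ occur only as indices of blocks and in order comparisons. Therefore isomorphic well orders yield isomorphic Borel sequences.

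\emph{Step 2: Choosing the length.} For non-maximal $\eta\in\xi$, put
\[
\beta_\eta(X)=\sum_{m\in\N}\,\sum_t b_\eta\big(Y(t,X^{-m})\big)\qquad\text{and}\qquad\fB_\eta(X)=\fB_\eta[\beta_\eta(X)],
\]
where the finite sets $t$ are ordered by their codes. For all other $j\in\N$, let $\fB_j(X)$ be empty. We check the conditions of Proposition~\ref{prop:critical}.

By~(U), the order $\beta_\eta(X)$ is uniformly computable from $X\oplus Z\oplus H_{\leq\eta}(X)$. So $\HJ(X\oplus\fB_\eta(X))$ is uniformly computable from $H_{\eta'}(X)$ for any $\eta'>\eta$. This gives~(a). Up to isomorphism, $\beta_\eta(X^-)$ is a final segment of $\beta_\eta(X)$. The order types of the $\beta_\eta(X^{-n})$ are thus non-increasing in $n$ and hence eventually constant, by comparability of well orders. This gives~(b). Let $X$ be as provided by the proposition.

\emph{Step 3: Continuity.} Consider a non-maximal $\eta$ and a sequence $\nu$. By the choice of $X$ and by~(b), there is an $m$ such that $X^{-m}$ decides both
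\[
E_\eta(\beta)\quad\text{and}\quad\{Y\,|\,\nu\in H^\beta_\eta(Y)\}\qquad\text{for }\beta=\beta_\eta(X^{-m}).
\]
This condition is $\Pi^1_1$ in $X\oplus Z\oplus H(X)$, so we can form the function that sends $(\eta,\nu)$ to the least such $m$. For this $m$ and any $t$, we have $Y(t,X^{-m})\in E_\eta(\beta)$ by~\eqref{eq:enough}. Since $E_\eta(\beta)$ is decided, it contains all of $S(t,X^{-m})$. Now~\eqref{eq:correct} shows that $X^{-m}$ decides $\{Y\,|\,\nu\in H_\eta(Y)\}$. For $C=Y(\emptyset,X)$ and $W\in\cube C$, property~(S4) yields
\[
\nu\in H_\eta(W)\quad\Leftrightarrow\quad\nu\in H_\eta\big(Y(W[m],X^{-m})\big).
\]
By~(U), the right side can be decided from $W[m]$ with the fixed oracle $X\oplus Z\oplus H(X)$. So the non-maximal columns of $H$ are jointly continuous on $\cube C$.

If $\xi$ has no maximum, we are done. Otherwise we use that the least element of $\xi$ is not maximal. As $Z$ was arbitrary, what we have shown for the first column gives the assumption of Lemma~\ref{lem:iterate}. That lemma makes the last column continuous on a smaller cube.
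\end{proof}

\section{Finite levels and determinacy}\label{sect:finite}

In this section, we identify the strength of the finite levels $\xi\geq2$ and show that level one is weaker.

A $\Sigma^1_1$-operator has the form $\Theta(A)=\{n\,|\,\varphi(n,A)\}$ for a $\Sigma^1_1$-formula $\varphi$ with parameters. It need not be monotone. The theory $\sid$ extends $\aca$ by the assertion that the inflationary iteration of each such operator terminates. That is, there is a prewellorder $\preceq$ with field $A$ such that $\Theta(A)\subseteq A$ and $A_{\preceq x}=A_{\prec x}\cup\Theta(A_{\prec x})$ for all $x\in A$. We rely on the following known result.

\begin{theorem}[$\pca$; \cite{mt,tanaka89,tanaka91}]\label{thm:tanaka}
The following are equivalent: the axioms of $\sid$; their restriction to monotone operators; the determinacy of $\Sigma^0_2$-games on $\N$; and the statement that every $\Sigma^1_1$-subset of $\cube\N$ contains or avoids a cube. They imply $\ptr$.
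\end{theorem}

We need to treat countably many analytic sets at once. For this we use a form of $\Sigma^1_1$-reflection (compare~\cite{ra}). Write $\theta{\restriction}a$ for the initial segment of $\theta$ below $a$.

\begin{lemma}[$\sid$]\label{lem:reflect}
For any $\Sigma^1_1$-formula $\varphi$ with parameters, there is a well order $\theta$ such that $\varphi(n,\theta)$ implies $\exists a\in\theta.\,\varphi(n,\theta{\restriction}a)$ for all $n$.
\end{lemma}
\begin{proof}
For a binary relation $A$, let $\Lambda(A)$ be its restriction to those elements of the field that are not $A$-equivalent to a smaller number. Call $n$ \emph{new} for $A$ if $n$ is outside the field of $A$ and $\varphi(n,\Lambda(A))$ holds. Let $\Theta(A)$ consist of the pairs $(m,n)$ such that $n$ is new and $m$ is new or in the field of $A$. This is a $\Sigma^1_1$-operator.

Each step of its iteration adds one equivalence class on top of a prewellorder. So the result $A$ is a prewellorder for which no number is new. Put $\theta=\Lambda(A)$. If $\varphi(n,\theta)$ holds, then $n$ lies in the field of $A$. It was thus new for an earlier stage $A'$, and $\Lambda(A')$ is a proper initial segment of $\theta$.
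\end{proof}

\begin{proposition}[$\sid$]\label{prop:silver}
For each $Z$, the map $Y\mapsto\HJ(Y\oplus Z)$ is continuous on some cube.
\end{proposition}
\begin{proof}
For a finite set $t$, define $T^t$ like $T^{t\oplus Z}$, but let the machine for $\langle e\rangle\cat\tau$ run for only $\min(|t|,|\tau|)$ steps. Then $T^{Y\oplus Z}$ is the decreasing intersection of the trees $T^{Y[m]}$. For a pair $p=(s,\nu)$ of a finite set and a sequence, and for infinite $D$, put
\[
R(p,D)=\{(t,\mu)\,|\,s\sqsubseteq t\text{ and }t\setminus s\subseteq D\text{ and }\nu\sqsubseteq\mu\in T^t\}.
\]
A \emph{ranking} of $R(p,D)$ in $\Lambda$ is a map $r$ from all pairs into $\Lambda$ such that $r(t',\mu')<r(t,\mu)$ holds for elements of $R(p,D)$ with $t\sqsubset t'$ and $\mu\sqsubset\mu'$. A ranking in a well order ensures $\nu\in\HJ(Y\oplus Z)$ whenever $s\sqsubset Y$ and $Y\setminus s\subseteq D$.

Apply Lemma~\ref{lem:reflect} to a universal $\Sigma^1_1$-formula with parameter $Z$. The resulting order $\theta$ is non-empty, since true statements are reflected. Write $\Lambda^*=(\omega+1)\cdot\Lambda$, so that $(\theta+1)^*$ is $\theta^*$ followed by a last copy of $\omega+1$.

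List all pairs as $p_0,p_1,\ldots$ For $I\subseteq\N$, an \emph{$I$-solution} is an infinite set $D$ together with rankings $r_i$ of $R(p_i,D^{-i})$ in $\theta^*$ for $i\in I$. We build a solution in stages. Before stage $k$, we have fixed a set $I_k\subseteq\{0,\ldots,k-1\}$, the set $D[k]$ and the first $k$ values of each $r_i$ with $i\in I_k$. These data extend to an $I_k$-solution. If they also extend to an $(I_k\cup\{k\})$-solution, put $I_{k+1}=I_k\cup\{k\}$. Otherwise put $I_{k+1}=I_k$. Then enlarge the data so that they still extend to an $I_{k+1}$-solution.

The construction is computable from $\HJ(Z\oplus\theta)$. Being a ranking is a closed condition, so the limit is an $I$-solution for $I=\bigcup_kI_k$. Put $K=\{p_i\,|\,i\in I\}$ and write $r_p=r_i$ for $p=p_i\in K$. We claim:
\begin{enumerate}[label=($*$)]
\item If $R(p,D')$ has a ranking in $(\theta+1)^*$ for an infinite $D'\subseteq D$, then $p\in K$.
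\end{enumerate}
Let $p=p_k$. Consider the following $\Sigma^1_1$-statement about $\Lambda$: the data fixed before stage $k$ extend to an infinite set $D''$ and rankings of $R(p_i,(D'')^{-i})$ in $\Lambda^*$ for $i\in I_k$, such that $R(p_k,(D'')^{-k})$ has a ranking in $(\Lambda+1)^*$. It holds for $\Lambda=\theta$, with $D''=D[k]\cup(D'\cap D^{-k})$. So it holds for some $\theta{\restriction}a$. As $((\theta{\restriction}a)+1)^*$ embeds into $\theta^*$, we get $k\in I_{k+1}$. This proves~($*$).

For infinite $C\subseteq D$, call $(s,\nu)$ \emph{ripe} if $s\subseteq C$ and the code of $\nu$ is below $|s|$. Choose $C$ so sparse that $\{n\in C\,|\,n>\max s\}\subseteq D^{-i}$ holds whenever $p_i=(s,\nu)$ is ripe. This is possible since each initial segment of $C$ gives rise to finitely many ripe pairs. For ripe $p\in K$, the map $r_p$ is now a ranking of $R(p,C)$. We derive two closure properties of $K$.

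\begin{enumerate}[label=(\alph*)]
\item If $(s,\nu)\notin K$ is ripe, then $(s\cup\{n\},\nu)\notin K$ for almost all $n\in C$.
\item Let $s\subseteq C'\subseteq C$ with $C'$ infinite. If $K$ contains all ripe pairs $(t,\nu\cat j)$ with $s\sqsubseteq t\subseteq C'$ and $j\in\N$, then $(s,\nu)\in K$.
\end{enumerate}
For~(a), suppose that the set $D'$ of $n\in C$ with $n>\max s$ and $(s\cup\{n\},\nu)\in K$ is infinite. We rank $R((s,\nu),D')$ in $(\theta+1)^*$. An element $(t,\mu)$ with $t=s$ gets the top value. Any other gets $r_p(t,\mu)$ for $p=(t[|s|+1],\nu)$. Then~($*$) yields $(s,\nu)\in K$, a contradiction.

For~(b), let $l_j\geq|s|$ be least above the code of $\nu\cat j$. We rank $(t,\mu)\in R((s,\nu),C')$ as follows. If $\mu=\nu$, it gets the top value. If $\mu\sqsupseteq\nu\cat j$ and $|t|<l_j$, it gets the element $l_j-|t|$ in the last copy of $\omega+1$. If $\mu\sqsupseteq\nu\cat j$ and $|t|\geq l_j$, it gets $r_p(t,\mu)$ for $p=(t[l_j],\nu\cat j)$. Again we conclude by~($*$).

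For $Y\in\cube C$, define
\[
A(Y)=\{\nu\,|\,(Y[m],\nu)\in K\text{ for infinitely many }m\}.
\]
As $(Y[m],\nu)$ is ripe for large $m$, we have $A(Y)\subseteq\HJ(Y\oplus Z)$. If $\nu\notin T^{Y\oplus Z}$, then $R((Y[m],\nu),C)$ is empty for large $m$, so that~($*$) gives $\nu\in A(Y)$.

Let $U_0,U_1,\ldots$ list the arithmetical sets $\{Y\,|\,\nu\in A(Y)\}$ and $\{Y\,|\,\forall j.\,\nu\cat j\in A(Y)\}$. We find an infinite $C'\subseteq C$ such that $Y\in U_i$ depends only on $Y[i]$, for $Y\in\cube{C'}$. To do so, use $\ptr$ to get a countable coded $\beta$-model of $\pca$ that contains all parameters. It satisfies the arithmetical Ramsey theorem~\cite[Theorem~VI.6.4]{simpson09}, and homogeneity is absolute. We can thus pick infinite sets $C\supseteq C_0\supseteq C_1\supseteq\ldots$ from the model, with strictly increasing minima $c'_i$, such that $t\cup W\in U_i$ is independent of $W\in\cube{C_i}$ for each $t\subseteq\{c'_0,\ldots,c'_{i-1}\}$. Then $C'=\{c'_i\,|\,i\in\N\}$ is as desired. In particular, $A$ is continuous on $\cube{C'}$.

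Now let $Y\in\cube{C'}$, and assume that all children of $\nu$ lie in $A(Y)$. For large $m$, they also lie in $A(Y')$ whenever $Y[m]\sqsubset Y'\subseteq C'$. Suppose that a ripe pair $(t,\nu\cat j)$ with $Y[m]\sqsubseteq t\subseteq C'$ is outside $K$. Repeated use of~(a) then extends $t$ to a set $Y'\in\cube{C'}$ with $\nu\cat j\notin A(Y')$, which is impossible. So~(b) gives $(Y[m],\nu)\in K$ for all large $m$, and hence $\nu\in A(Y)$.

We have shown that each $\nu\notin A(Y)$ lies in $T^{Y\oplus Z}$ and has a child outside $A(Y)$. It thus lies on a path. Hence $A(Y)=\HJ(Y\oplus Z)$ for all $Y\in\cube{C'}$.
\end{proof}

\begin{corollary}[$\pca$]\label{cor:det}
For each fixed $n\geq2$, the statement that $\three$ is $\cC_n$-$\bqo$ is equivalent to $\sid$ and to $\Sigma^0_2$-determinacy.
\end{corollary}
\begin{proof}
If $\three$ is $\cC_n$-$\bqo$, Corollary~\ref{cor:ptr} and Theorem~\ref{thm:main} give the Ramsey theorem for $\cC_n$. This class contains the characteristic functions of $\Sigma^1_1$-sets, so Theorem~\ref{thm:tanaka} applies. Conversely, assume $\sid$. By Proposition~\ref{prop:silver} and $n$ applications of Lemma~\ref{lem:iterate}, we get statement~(ii) of Theorem~\ref{thm:main}.
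\end{proof}

To see that one hyperjump is not enough, let $\sigma$ be the least $\Sigma^1_1$-reflecting ordinal. Thus any $\Sigma^1_1$-statement with parameters that holds over $(L_\sigma,\in)$ holds over some $L_\theta$ with $\theta<\sigma$ that contains the parameters. We use two classical results.
\begin{itemize}
\item The ordinal $\sigma$ is recursively inaccessible, and it is the closure ordinal of a parameter-free $\Sigma^1_1$-operator (W.~Richter and P.~Aczel~\cite{ra}).
\item A set $A\subseteq\N$ lies in $L_\sigma$ if and only if every infinite set has an infinite subset in which $A$ is hyperarithmetical (Solovay~\cite{solovay78}).
\end{itemize}

\begin{theorem}[$\zfc$]\label{thm:one}
The subsets of $\N$ in $L_\sigma$ form a $\beta$-model $\mathcal M$ of $\ptr$ in which $\three$ is $\cC_1$-$\bqo$ while the Ramsey theorem for $\cC_1$ fails.
\end{theorem}
\begin{proof}
As $\sigma$ is recursively inaccessible, $\mathcal M$ is a $\beta$-model of $\ptr$. Let $\preceq$ be the prewellorder of stages of the operator just mentioned. Its proper initial segments are obtained by $\Sigma_1$-recursion in $L_\sigma$. So $\mathcal M$ contains well orders of all types below $\sigma$, and $\preceq$ lies in $L_{\sigma+1}$. It does not lie in the admissible set $L_\sigma$, as it has length $\sigma$. Hence $\sid$ fails in $\mathcal M$, and so does the Ramsey theorem for $\cC_1$, by Theorem~\ref{thm:tanaka}.

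Suppose that $\Phi$ and $Z$ define a bad $\cC_1$-map into $\three$ in $\mathcal M$. For arbitrary $X\in\cube\N$, let $F(X)$ be given by the same computation, with a fourth value when there is no output in $\three$. The fibres of $F$ lie in the $\sigma$-algebra generated by the analytic sets. By Silver's theorem~\cite{silver} and the closure properties from~\cite{gp}, any set in this algebra contains or avoids a subcube of any given cube.

By Solovay's result, there is a cube with no element in which $\preceq$ is hyperarithmetical. The same result shows that the coanalytic set of $X$ in which $Z$ is hyperarithmetical meets every cube. After passing to subcubes, we thus find an $X$ with $F(X)=F(X^-)$ such that $Z$ is hyperarithmetical in $X$ and $\preceq$ is not. In view of ${\preceq}\in L_{\sigma+1}$, we get $\omega_1^{X\oplus Z}=\omega_1^X\leq\sigma$.

A set $H$ equals $\HJ(Y)$ exactly when the following hold: each $\nu\notin H$ lies in $T^Y$ and has a child outside $H$; the set $H$ is closed under extensions; and some ordinal valued function on $H\cap T^Y$ decreases along proper extensions. For $Y=X\oplus Z$ and $Y=X^-\oplus Z$, the ordinals can be taken below $\sigma$.

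Consider the statement that there is an $X$, with both hyperjumps certified in this way, such that $F(X)=F(X^-)$. It is $\Sigma^1_1$ over $L_\sigma$ and true. By reflection, it has a witness whose ordinals lie below some $\theta<\sigma$. This is a true $\Sigma^1_1$-statement of second order arithmetic about $Z$ and a well order of type $\theta$ from $\mathcal M$. So it has a witness in $\mathcal M$, against the assumption that our map is total and bad there.
\end{proof}

\section{Larger classes of maps}\label{sect:sets}

We now move to set theory and allow Borel sequences of arbitrary ordinal length. The members of such sequences are known as $\infty$-Borel sets.

\begin{proposition}[$\zf$]\label{prop:infty}
If there is no bad map $\cube\N\to\three$, then every $\infty$-Borel set contains or avoids a cube.
\end{proposition}
\begin{proof}
Fix a Borel sequence. It suffices to find an $X$ that eventually decides all its members. If there is none, each $X$ has a critical set $B(X)$, and $B(X)=B(X^-)$. Apply Lemma~\ref{lem:converge} to $G(X)(\#t,j)=g_{B(X)}(X,t)$. By Lemma~\ref{lem:union}, the resulting $X$ decides $B(X)$, a contradiction.
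\end{proof}

\begin{theorem}[$\zfc$]\label{thm:delta}
The order $\three$ is $\Delta^1_2$-$\bqo$ if and only if the Ramsey theorem holds for $\Delta^1_2$-maps.
\end{theorem}
\begin{proof}
For the non-trivial direction, let $F:\cube\N\to\three$ be $\Delta^1_2$ in a parameter $Z$. By Shoenfield's theorem, there are $\Sigma_1$-formulas $\psi_c$ such that $F^{-1}(c)$ is the increasing union of the sets
\[
B_{c,\beta}=\{Y\,|\,L_\beta[Y,Z]\vDash\psi_c(Y,Z)\}\qquad\text{for }\omega<\beta<\omega_1.
\]
Each $B_{c,\beta}$ is defined by an infinitary propositional formula in $L_{\omega_1}[Z]$, built from the atoms $n\in Y$ by negation and disjunction. To obtain it, replace quantifiers by disjunctions over the canonical names for elements of $L_\beta[Y,Z]$.

List all such formulas of $L_{\omega_1}[Z]$ along the canonical well order of $L[Z]$. Since subformulas come first, this is a Borel sequence. Suppose that every $X$ has a critical set $B(X)$. The statement that $X$ eventually decides a member $B$ and the two statements recorded in $g_B(X,t)$ are $\Pi^1_1$ in any real code for the formula. They are thus $\Delta_1$ over the hereditarily countable sets. The initial segments of our well order are $\Sigma_1$-definable there, with parameter $Z$. So the total map $G$ from the previous proof has a $\Sigma^1_2$-graph and is hence $\Delta^1_2$. As the class of $\Delta^1_2$-maps is shift closed, we reach the same contradiction as before.

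Let $X$ eventually decide all members, and put $Y_m=Y(\emptyset,X^{-m})$. There are $c\in\three$ and $\beta<\omega_1$ such that $Y_m\in B_{c,\beta}$ holds for infinitely many $m$. Pick such an $m$ for which $X^{-m}$ decides $B_{c,\beta}$. Then $F$ has value $c$ on $S(\emptyset,X^{-m})$, which contains a cube.
\end{proof}

The Ramsey theorem for $\Delta^1_2$-maps fails in $L$ and follows from Martin's axiom with $2^{\aleph_0}>\aleph_1$ (see~\cite{js,silver}). So we obtain the following.

\begin{corollary}
If $\zfc$ is consistent, it neither proves nor refutes that $\three$ is $\Delta^1_2$-$\bqo$.
\end{corollary}

Finally, we show that Proposition~\ref{prop:infty} does not extend to arbitrary sets.

\begin{theorem}\label{thm:all}
Assume that $\zfc$ with an inaccessible cardinal is consistent. Then it is consistent with $\zf+\mathsf{DC}$ that there is no bad map $\cube\N\to\three$, while some map $\cube\N\to\{0,1\}$ is constant on no cube.
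\end{theorem}
\begin{proof}
Let $\kappa$ be inaccessible in $L$, and let $W$ be an extension of $L$ by the L\'evy collapse $\Col(\omega,{<}\kappa)$. For each real $z\in W$, the cardinal $\kappa$ is inaccessible in $L[z]$, and $W$ is an extension of $L[z]$ by the same homogeneous forcing~\cite{solovay70}. By A.~Mathias~\cite{mathias}, the Ramsey theorem holds in $W$ for all maps that are definable from reals and ordinals.

Force over $W$ with the countable partial functions from $\cube\N$ to $\{0,1\}$. This adds no reals. By density, the generic map $c$ is constant on no cube. The inner model $L(\mathbb R,c)$ of $W[c]$ satisfies $\zf+\mathsf{DC}$. Suppose that it contains a bad map $F$ into $\three$. Then $F$ is definable in $W[c]$ from $c$, a real and ordinals. Let $p$ force that this definition yields a bad map, and let the real $z$ code $p$ and the real parameter.

For $X\in\cube\N$, extend $p$ to $q_X$ by assigning the value $0$ to all further elements of $\cube\N\cap L[z,X]$. This set is countable in $W$, so $q_X$ is a condition. We claim that $q_X$ forces a value for $F(X)$.

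If not, two extensions of $q_X$ force different values $i_0$ and $i_1$. They are coded by reals in an extension of $L[z,X]$ by $\Col(\omega,\lambda)$, for some $\lambda<\kappa$. By the homogeneity of both collapses, every $\Col(\omega,\lambda)$-extension of $L[z,X]$ inside $W$ contains codes of such conditions. Choose $\Col(\omega,\lambda)$-filters $g_0,g_1\in W$ that are mutually generic over $L[z,X]$. For $j<2$, let $r_j\supseteq q_X$ be coded in $L[z,X][g_j]$ and force $F(X)=i_j$. By mutual genericity, the domains of $r_0$ and $r_1$ meet only inside $L[z,X]$, where both conditions agree with $q_X$. So $r_0\cup r_1$ is a condition that forces both values, which is absurd.

Let $F^*(X)$ be the value forced by $q_X$. The map $F^*$ is definable in $W$ from $z$ and ordinals. Since $q_X=q_{X^-}$ extends $p$, we have $F^*(X)\neq F^*(X^-)$ for all $X$. This contradicts the result of Mathias.
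\end{proof}

\begin{thebibliography}{99}

\bibitem{cms}
P.~Cholak, A.~Marcone and R.~Solomon, \emph{Reverse mathematics and the equivalence of definitions for well and better quasi-orders}, J. Symbolic Logic \textbf{69} (2004), 683--712.

\bibitem{chopra}
A.~D. Chopra, \emph{$\mathsf{ATR}_0$ does not prove Fra\"iss\'e's conjecture}, 2026, \texttt{arXiv:2612.47880}.

\bibitem{freund}
A.~Freund, \emph{On the logical strength of the better quasi order with three elements}, 2022, \texttt{arXiv:2206.11132}.

\bibitem{freund-I}
A.~Freund, \emph{Fra\"iss\'e's conjecture, partial impredicativity and well-ordering principles, part~I}, 2024, \texttt{arXiv:2406.13485}.

\bibitem{fkm}
A.~Freund, K.~W. Kowalik and D.~Manca, \emph{Fra\"iss\'e's conjecture, partial impredicativity and well-ordering principles, part~II}, 2026, \texttt{arXiv:2609.12581}.

\bibitem{fmps}
A.~Freund, A.~Marcone, F.~Pakhomov and G.~Sold\`a, \emph{Provable better quasi orders}, 2023, \texttt{arXiv:2305.01066}.

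\bibitem{gp}
F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem{js}
J.~Ihoda (H.~Judah) and S.~Shelah, \emph{$\Delta^1_2$-sets of reals}, Ann. Pure Appl. Logic \textbf{42} (1989), 207--223.

\bibitem{kst}
A.~Kechris, S.~Solecki and S.~Todor\v cevi\'c, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{lz}
P.~Larson and J.~Zapletal, \emph{Geometric set theory}, American Mathematical Society, 2020.

\bibitem{lsr}
A.~Louveau and J.~Saint-Raymond, \emph{On the quasi-ordering of Borel linear orders under embeddability}, J. Symbolic Logic \textbf{55} (1990), 537--560.

\bibitem{mathias}
A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{mt}
M.~O. MedSalem and K.~Tanaka, \emph{Weak determinacy and iterations of inductive definitions}, Computational Prospects of Infinity, Part~II, World Scientific, 2008, pp.~333--353.

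\bibitem{montalban}
A.~Montalb\'an, \emph{Fra\"iss\'e's conjecture in $\Pi^1_1$-comprehension}, J. Math. Logic \textbf{17} (2017), article no.~1750006.

\bibitem{nw}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 697--720.

\bibitem{ra}
W.~Richter and P.~Aczel, \emph{Inductive definitions and reflecting properties of admissible ordinals}, Generalized Recursion Theory, North-Holland, 1974, pp.~301--381.

\bibitem{silver}
J.~Silver, \emph{Every analytic set is Ramsey}, J. Symbolic Logic \textbf{35} (1970), 60--64.

\bibitem{simpson85}
S.~Simpson, \emph{Bqo theory and Fra\"iss\'e's conjecture}, in: R.~Mansfield and G.~Weitkamp, Recursive Aspects of Descriptive Set Theory, Oxford University Press, 1985, pp.~124--138.

\bibitem{simpson09}
S.~Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

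\bibitem{solovay70}
R.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{solovay78}
R.~Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. \textbf{239} (1978), 99--122.

\bibitem{tanaka89}
K.~Tanaka, \emph{The Galvin-Prikry theorem and set existence axioms}, Ann. Pure Appl. Logic \textbf{42} (1989), 81--104.

\bibitem{tanaka91}
K.~Tanaka, \emph{Weak axioms of determinacy and subsystems of analysis II ($\Sigma^0_2$ games)}, Ann. Pure Appl. Logic \textbf{52} (1991), 181--193.

\end{thebibliography}

\end{document}
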